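# Big and little disks without holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that a "big" disk in an end diagram of a Lagrangian cobordism in $\mathbb R^4$ forces a "little" disk of no greater area. We prove this by slicing the cobordism and following one polynomial, which counts planar polygons, from slice to slice. No partial differential equation is used, and two hypotheses of the theorem turn out to be unnecessary.

## 1. The theorem

Give $\mathbb R^4$ the form $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$. Call $h=x_2$ *height* and $t=y_2$ *time*.

A *cobordism* is a compact connected oriented immersed Lagrangian surface $L\subset\{a\le t\le b\}$, embedded away from its boundary, which meets $\{t=a,b\}$ transversally and exactly in $\partial L$. Let $D_t$ be the projection of its oriented time-$t$ slice to the $(x_1,y_1)$-plane. We require $D_a$ and $D_b$ to be immersed curves, possibly empty, with only transverse double points (*crossings*). Which strand is higher at such a crossing is read from nearby slices. This covers both the embedded cobordisms and the "Lagrangian tangles" of [D].

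Let $\widehat L$ be $L$ with the two preimages of each crossing of $D_a$ and $D_b$ identified. For a tangle, $\widehat L$ is its image in $\mathbb R^4$.

A *polygon* on a diagram is an orientation-preserving immersion of a closed disk into the plane, up to reparametrization, with boundary on the diagram. It has finitely many corners, each covering one quadrant at a crossing. By the Riemann mapping theorem, these are Datta's disks with convex corners. Area is counted with multiplicity.

A corner is *positive* if the counterclockwise boundary jumps there from the higher strand to the lower one, and *negative* otherwise. A polygon is *aligned* if its sides all run along the orientation of the diagram, or all run against it.

**Theorem.** *Let $L$ be a cobordism, and let $A$ be an aligned polygon on $D_b$ with no negative corner. Then there is an aligned polygon $B\ne A$ satisfying one of the following.*

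1. *$B$ lies on $D_a$, has at least one corner, has only positive corners, and $\operatorname{area}B<\operatorname{area}A$.*
2. *$B$ lies on $D_b$, has a negative corner, and $\operatorname{area}B<\operatorname{area}A$. At each crossing it has at most as many positive corners as $A$.*
3. *$B$ lies on $D_a$ or $D_b$ and has the same area as $A$. Its corners are at the same crossings as those of $A$, with the same signs, and $\partial B$ is freely homotopic to $\partial A$ in $\widehat L$.*

The symplectomorphism $(h,t)\mapsto(-h,-t)$ gives the corresponding statement with ends and signs exchanged.

### Previous results

Sabloff and Traynor [ST] used generating families to treat figure-eight slices of unknotted, flat-at-infinity planar Lagrangians.

The general result is Datta's [D, Theorem 1.4]. She assumes in addition that

- $\omega(\pi_2(\mathbb R^4,L))=\alpha\mathbb Z$, where $\alpha=|\int_{D_a}x_1\,dy_1|$ (relative exactness), and
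- $\alpha=0$ or $\operatorname{area}A\le\alpha$.

She concludes that there is a little disk $B$ with $\operatorname{area}B\le\operatorname{area}A$. Equality requires that the disks share all corners and have the same class in $\pi_2(\mathbb R^4,\widehat L)$, for any tangle with the given diagrams.

Each of our alternatives gives a little disk in the sense of [D, Definition 1.3]. Since $\pi_2(\mathbb R^4,\widehat L)\cong\pi_1(\widehat L)$, alternative 3 is her equality clause. Section 2 checks that it does not depend on the tangle. Thus her theorem follows in full.

Datta's proof is the only one I know, though I could not search the literature. It uses Lagrangian collars, moduli spaces of holomorphic disks with corners, Gromov compactness, index formulas, automatic transversality and gluing.

### What is new

The proof below uses none of that machinery and no lemma of [D]. Beyond elementary topology, its only input is Thom's multijet transversality theorem: the multijets of a generic smooth function are transverse to any given countable family of submanifolds [GG, II.4]. It also removes both additional assumptions and shows that $B$ can be taken aligned.

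We record the aligned polygons of a slice in a polynomial $W(p,q)$, with variables $p$ for positive corners and $q$ for negative ones. We then show that the property "some substitution $q=F(p)$ makes $W$ constant" propagates upward in time.

Several ingredients are borrowed:

- Lagrangian movies and the area formula appear in [S], [L] and [D].
- The cutting argument in Lemma 5 is modelled on Chekanov's proof of $\partial^2=0$ [C]. Cyclic words for polygons with several positive corners appear in [N].
- The matrices in Lemma 2 are Kálmán's [K]. Lemma 4 combines the usual tree expansion of a critical value with the splitting argument of [DWZ].
- The propagated property is suggested by the Hamilton–Jacobi equation of symplectic field theory [EGH] and by augmentations induced by cobordisms [EHK].

## 2. Slicing the cobordism

Give a side of a polygon the *direction* $\varepsilon=+1$ if it runs along the orientation of the diagram, and $\varepsilon=-1$ otherwise.

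Name the preimages $c',c''$ of a crossing $c$ so that their projected tangent vectors, in this order, form a positive basis. A corner at $c$ is *even* if the boundary jumps from $c'$ to $c''$, and *odd* otherwise. Corners in adjacent quadrants have opposite parity.

The boundary turns left at each corner, so it keeps its direction at even corners and reverses it at odd ones. Hence a polygon has an even number of odd corners, and it is aligned exactly when it has none.

Call the crossing $c$ *positive* if $c'$ is higher than $c''$, and *negative* otherwise. Each corner of an aligned polygon then has the sign of its crossing.

**Lemma 1.** *After a small Lagrangian isotopy fixed near $\partial L$, the diagram $D_t$ moves by planar isotopy except at finitely many times. At each of these, exactly one of the following events occurs in a small disk as $t$ increases.*

- *A Reidemeister II move, whose two crossings have opposite signs.*
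- *A Reidemeister III move, preserving the signs of the crossings.*
- *An extremum: an isolated figure eight is born with a positive crossing, or dies with a negative one.*
- *A saddle: a positive crossing is replaced by its oriented smoothing, or an oriented smoothing is replaced by a negative crossing.*

*Proof.* Since $L$ is Lagrangian, $\partial_h$ is tangent to $L$ exactly at the critical points of $t|_L$. Elsewhere the slices project to immersed curves, and after a rotation of the plane $L$ is locally
$$y_1=S_{x_1},\qquad h=-S_t$$
for a function $S(x_1,t)$. Near a critical point, moved to the origin, it is instead
$$y_1=S_{x_1},\qquad t=S_h$$
for a function $S(x_1,h)$ with zero 2-jet at the origin. In either chart, every small compactly supported change of $S$ is a Lagrangian perturbation, so Thom's theorem applies.

Generically the critical points are nondegenerate, occur at distinct times, and satisfy $S_{hhh}\ne0$. Near each one, cut off the Taylor remainder so that $S$ is a cubic. This change is $C^3$-small and creates no critical points. Completing the cube, with $u=x_1$ and $v=h+kx_1$, gives
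$$S=\tfrac13\kappa v^3+\lambda u^2v+\mu u^3,\qquad \kappa\lambda\ne0.$$
Up to the shear $y_1\mapsto y_1-3\mu x_1^2-kt$, the diagram $D_t$ is therefore the image of the conic $\kappa v^2+\lambda u^2=t$ under $(u,v)\mapsto(u,2\lambda uv)$.

It has a crossing exactly when $t/\kappa>0$, with preimages $(0,\pm v_0)$, where $v_0>0$. The oriented tangents of the higher and lower strands are $\pm(1,2\lambda v_0)$ and $\mp(1,-2\lambda v_0)$. Their determinant is $4\lambda v_0$, so the crossing has the sign of $\lambda$. The four sign choices for $(\kappa,\lambda)$ give the listed extrema and saddles.

Away from the critical points, the branches are moving graphs $y_1=S_{x_1}(x_1,t)$, whose jets can be varied independently. Generically they avoid the images of the critical points, and their only degenerations are simple tangencies and triple points, all at distinct times. These are the Reidemeister moves. The claims about signs hold because $L$ is embedded, so the strands keep their order in height during a move. ∎

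Let $w$ be the number of positive crossings minus the number of negative ones. By Lemma 1, $\chi(L)=w(D_b)-w(D_a)$. The oriented end diagrams thus determine $L$, and hence $\widehat L$, up to a homeomorphism fixing the ends. So the homotopy condition in alternative 3 is the same for all cobordisms and tangles with those diagrams.

**The area formula.** Between events, parametrize the slices by $\theta$ and write $\zeta=(x_1,y_1)$. The Lagrangian condition reads $\det(\zeta_t,\zeta_\theta)=h_\theta$. An aligned polygon $B$ carried along by the isotopy therefore satisfies
$$\frac{d}{dt}\operatorname{area}B=\int_{\partial B}\det(\zeta_t,\zeta_\theta)\,d\theta=\sum_{\text{corners }c}\bigl(h(c')-h(c'')\bigr).\tag{1}$$

## 3. The potential of a diagram

Put $E=\operatorname{area}A$ and $G=\pi_1(L)$. Let $R$ be the $\mathbb Q$-algebra with basis $T^s$, $0\le s\le E$, where $T^sT^{s'}=T^{s+s'}$ and $T^s=0$ for $s>E$.

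A *polynomial* is a finite $R$-linear combination of words in elements of $G$ and noncommuting variables. Adjacent elements of $G$ are multiplied. A *potential* is a polynomial whose words are taken cyclically, so that $uv$ and $vu$ are identified. Potentials form a free $R$-module on the cyclic words.

An expression is *small* if it is divisible by $T^\delta$ for some $\delta>0$. Substitutions always fix $R$ and $G$. A substitution $\phi$ that adds a small polynomial to each variable is invertible, because $\phi-\mathrm{id}$ is a nilpotent linear map. Write $W\sim W'$ if such a substitution carries $W$ to $W'$.

A *labelled diagram* is an oriented diagram with the following data.

- Each edge has a label in $\pm G$. Edges and closed components may be subdivided.
- Each bounded face has an area $\ge0$. Faces of area zero are disks, and no two of them share an edge.

Take a variable $x_c$ for each crossing. The *word* of an aligned polygon is read along its boundary. An edge contributes its label, inverted if the edge is traversed backwards. A corner at $c$ contributes $\varepsilon x_c$, where $\varepsilon$ is the direction of the side leaving it. Define
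$$W=\sum_{B\text{ aligned}}\varepsilon(B)\,T^{\operatorname{area}B}\,\operatorname{word}(B),\tag{2}$$
where $\varepsilon(B)$ is the common direction of the sides.

We use two facts about immersed disks.

**(P1)** They have no symmetries, so no automorphism factors arise in our counts. Indeed, a homeomorphism $f$ with $B\circ f=B$ has a fixed point by Brouwer's theorem, and its fixed set is open because $B$ is locally injective.

**(P2)** If a polygon contains a copy of a face with all its edges on the polygon's boundary, then by connectedness the polygon is that face. In particular, a polygon with a corner inside a bigon face is that bigon.

Only finitely many polygons, aligned or not, have area at most $E$. The area bounds the degree over faces of positive area. By (P2), a copy of a face of area zero is either the whole polygon or is attached along an edge to a part of positive area. So the polygon is glued from boundedly many triangles of a fixed triangulation. In particular, (2) is a finite sum.

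## 4. Changing a diagram inside a disk

Throughout this section, the diagram, labels and areas outside a closed disk $N$ are fixed. Every region outside $N$ has positive area, and $N$ counts as having area zero. Labels inside $N$ are $1$ unless stated otherwise.

Let $B$ be an aligned polygon not contained in $N$. A *passage* is an arc of $\partial B$ crossing $N$. A *sheet* is a component of $B^{-1}(N)$.

Suppose each passage is an embedded arc. Glue to a sheet, along each of its passages, the closed part of $N$ on the right of that passage. The result is a connected covering of $N$, hence a copy of $N$. Therefore:

**(P3)** A sheet is $N$ with the right sides of its passages cut away, and these closed right sides are pairwise disjoint.

### Braids

Suppose $N$ is a box containing a braid oriented upward. To a crossing with variable $x$, between positions $i$ and $i+1$, assign the matrix $M_i(x)$ that differs from the identity by the block $M(x)$ in those positions, where
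$$M(x)=\begin{pmatrix}x&1\\1&0\end{pmatrix},\qquad M(x)^{-1}=\begin{pmatrix}0&1\\1&-x\end{pmatrix}.$$
To a label $-1$ on a strand, assign the corresponding diagonal matrix. Let $\mathbf M$ be the product of these matrices from bottom to top.

**Lemma 2.** *The potential is obtained by substituting the entries of $\mathbf M$ and $\mathbf M^{-1}$ into an expression independent of the braid.*

*Proof.* No aligned polygon lies inside $N$. The passages of an aligned polygon run monotonically, all up or all down. Their right sides all contain the same vertical side of the box, so by (P3) each sheet has at most one passage.

We may therefore replace each passage by the straight segment with the same ends. This gives an immersed disk whose description does not involve the braid. Conversely, the polygons giving this disk are obtained by choosing, independently for each segment, a monotone path through the braid with the same ends that goes straight or turns left at each crossing.

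An upward path turns left by staying in the left position, and this contributes $x$. A downward path turns left by staying in the right position, and this contributes $-x$. So the sum of the words of the paths from position $i$ to position $j$ is $\mathbf M_{ij}$ going up, and $(\mathbf M^{-1})_{ij}$ going down. ∎

With $J=\operatorname{diag}(1,-1)$, direct multiplication gives $M(0)^2=I$ and
$$M_1(x)M_2(y)M_1(z)=M_2(z)M_1(y+xz)M_2(x),\tag{3}$$
$$M(1)M(-1)M(0)=M(0)M(1)J.\tag{4}$$

### The two Reidemeister moves that are not braid moves

**Lemma 3.** *A Reidemeister III move whose triangle is cyclically oriented does not change $W$.*

*Proof.* Before and after the move, the triangle is the only polygon inside $N$. It contributes $\varepsilon^4xyz=xyz$. The cyclic order is the same in both cases, because each even corner jumps between the same ordered pair of strands.

A passage cannot turn at both ends of an edge of the triangle. Two such corners outside the triangle would be odd, and two inside are excluded by (P2). So every passage has at most one corner and is embedded.

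The right side of a passage contains at least four of the six strand ends. By (P3), each sheet has at most one passage. The same passages, with the same ends and words, exist before and after the move. Exchanging them matches the remaining terms of (2). ∎

**Lemma 4.** *Let $W_0$ be the potential when $N$ contains two disjoint antiparallel arcs, and let $\varepsilon$ be the direction of the two sides of the strip between them. Let $W$ be the potential after a Reidemeister II move creating variables $x,y$. Then $W\sim W_0-\varepsilon xy$.*

*Proof.* The new bigon has direction $-\varepsilon$. Hence $W=-\varepsilon xy+U$, where $U$ counts the other aligned polygons and is small. By (P2), their corners in $N$ lie in the two outer wedges opposite the bigon. Both wedges have direction $\varepsilon$.

By (P3), the possible sheets in either diagram are $N$ and one side of one strand, together with

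- the strip, in the old diagram;
- the $x$-wedge and the $y$-wedge, in the new diagram.

Cutting every strip into two wedges splits an old polygon into a tree of polygons counted by $U$. Conversely, join such polygons in the pattern of a tree, $x$-wedges to $y$-wedges. If the tree is *complete*, meaning that no wedge is left free, the result is an old polygon. Thus $W_0$ counts complete trees.

Consider trees whose only free wedge is a $y$-wedge. Let $X$ be the sum over them of $T^{\text{area}}$ times the boundary word, read from that corner and omitting it. Define $Y$ likewise, using a free $x$-wedge. Both sums are finite and small.

Substitute $x\mapsto x+\varepsilon X$ and $y\mapsto y+\varepsilon Y$. In $U$, a factor $\varepsilon x$ becomes $\varepsilon x+X$, and similarly for $y$. That is, each wedge is either left free or has a tree attached. So the part of degree zero in $x,y$ counts complete trees with a marked vertex, and the part of degree one is $xY+Xy$. Meanwhile $-\varepsilon xy$ becomes
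$$-\varepsilon xy-xY-Xy-\varepsilon XY,$$
and $\varepsilon XY$ counts complete trees with a marked edge. A tree has one more vertex than it has edges, so
$$W\sim W_0-\varepsilon xy+H,$$
where $H$ is divisible by some $T^\delta$ with $\delta>0$, and its terms have degree at least two in $x,y$.

Rotate words to write $H=xH_1+H_2y$, with $H_1,H_2$ divisible by $T^\delta$. The substitution $x\mapsto x+\varepsilon H_2$, $y\mapsto y+\varepsilon H_1$ replaces $H$ by a remainder of the same kind divisible by $T^{2\delta}$. After finitely many repetitions the remainder vanishes. ∎

### Removing a variable

**Lemma 5.** *Suppose $N$ contains a two-strand braid with labels $\pm1$. Let $c$ be its top or bottom crossing, and let $d$ be the adjacent crossing. Then*
$$W|_{x_c=0}\ \sim\ W|_{x_c=x_d=0}.$$

*Proof.* Put $W'=W|_{x_c=0}$. We construct a derivation that kills $W'$, and then exponentiate it.

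*The derivation.* Call a polygon a *lune* if it has exactly two odd corners, at least one of them at $c$, and no even corner at $c$. The sides leaving the two odd corners have opposite directions. If both corners were at $c$, they would therefore occupy opposite quadrants. One would lie in the bigon between $c$ and $d$, contradicting (P2). So the second odd corner is at a crossing $j\ne c$.

Read the word of a lune starting from this second corner and omitting it. Let the corner at $c$ contribute $\varepsilon\xi$, where $\xi$ is a new variable and $\varepsilon$ is again the direction of the side leaving the corner. Define a derivation $V$, zero on $R$, $G$ and $\xi$, by
$$V(x_j)=\sum_{\text{lunes }P\text{ with second odd corner at }j}T^{\operatorname{area}P}\operatorname{word}(P).$$
The bigon contributes $\pm\xi$ to $V(x_d)$. Every other lune occupies the opposite quadrant at $c$, whose face has positive area. Hence
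$$V(x_d)=\pm\xi+\text{small},\qquad V(x_j)\text{ is small for }j\ne d.\tag{5}$$

*We claim that $VW'=0$.* Its terms are indexed by triples $(P,Q,k)$, where $P$ is a lune with second odd corner at some $j$, $Q$ is an aligned polygon with no corner at $c$, and $k$ is a corner of $Q$ at $j$.

Consider immersed disks $Z$ defined like polygons, except that exactly one corner is *reflex*, covering three quadrants. Require that $Z$ has exactly one corner at $c$, and that this is its only odd corner. Two edges of the diagram enter $Z$ from the reflex corner. We show that the triples correspond bijectively to disks $Z$ with a choice of one of these two edges.

Slit $Z$ along the chosen edge. This leaves a convex corner of the same parity in place of the reflex one. Extend the slit, going straight through crossings, until its tip first meets the boundary, possibly on a bank of the slit itself. This must happen, because the preimage of the diagram is a finite graph. It happens over a crossing, at a point where the boundary runs straight, since no edge enters the interior from a convex corner.

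The disk falls into two polygons, with one new odd corner and one new even corner. Each polygon has an even number of odd corners, so one is a lune $P$ and the other is an aligned polygon $Q$, with new corner $k$. The new corners are not at $c$, by the first part of the proof.

Conversely, given $(P,Q,k)$, the two corners at $j$ occupy adjacent quadrants. Glue them along a short piece of their common edge. This gives a disk with a slit. Zip up the slit until its tip first reaches a corner, which must happen because there is a corner at $c$.

The tip cannot reach corners on both banks at once. They would occupy adjacent quadrants, giving an odd and an even corner at one crossing, which could only be $c$. But there is no even corner at $c$. So one bank turns while the other runs straight, and together they form a reflex corner. This inverts the slitting construction.

Now compare terms. When $V$ acts on the letter at $k$, the sign at that corner cancels the leading sign $\varepsilon(Q)$ in (2). So the term of $(P,Q,k)$ is $T^{\operatorname{area}Z}$ times the word of the slit disk, in which the labels along the slit cancel. The two ways of slitting $Z$ leave convex corners in opposite quadrants at the reflex vertex. These contribute the same letter with opposite signs, and all other factors agree. The terms cancel in pairs, proving the claim.

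*Exponentiating.* By (5), there is a fixed $\delta>0$ such that every polynomial is carried to a multiple of $T^\delta$ by some power of $V$. Iterating, every polynomial is killed by some power of $V$. So $e^V$ is a well-defined substitution, and it fixes $W'$.

Set $x_d=0$ in the identity $e^VW'=W'$. Writing $x$ for the other crossing variables, we obtain
$$W'(\pm\xi+\text{small},\ x+\text{small})=W'(0,x).$$
Renaming $\pm\xi$ as $x_d$ proves the lemma. ∎

## 5. Proof of the theorem

Put $L$ in the position of Lemma 1, and assume that alternative 1 fails.

### Labels

Let $L^*$ be $L$ minus the critical points of $t$. Join these points to $\partial L$ by disjoint arcs. Send a loop in $L^*$ to its class in $G$, multiplied by $-1$ for each intersection with the arcs. This defines a homomorphism $g:\pi_1(L^*)\to\pm G$ that equals $-1$ on a small loop around each critical point.

Choose a path from the base point to every point of $L^*$. This extends $g$ to paths, and so labels the edges of each $D_t$.

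For any function $f:L^*\to\pm G$, we may replace $g(\gamma)$ by $f(\gamma(0))\,g(\gamma)\,f(\gamma(1))^{-1}$. This *change of gauge* alters $W$ only by the substitution $x_c\mapsto f(c')^{-1}x_cf(c'')$.

### Solvable potentials

Let $C$ be the part of the potential of $D_a$ contributed by polygons without corners. It contains no variables.

Suppose the variables of a potential $W$ are divided into positive ones $p$ and negative ones $q$. For a slice, we divide them by the signs of the crossings. Call $W$ *solvable* if there is a tuple of polynomials $F$, a *solution*, such that
$$W(p,F(p))=C.$$

Changes of gauge preserve solvability and the smallness of solutions. We also have three rules.

**(a)** Adding or deleting a variable that does not occur in $W$ does not affect solvability.

**(b)** Let $r\in\mathbb Q$. If $W$ is solvable, so is $W|_{p_i=r}$. If $W|_{q_j=r}$ is solvable, so is $W$.

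**(c)** Suppose $W(p,q)=W'(\Phi(p,q),\Psi(p,q))$ and $F$ solves $W$. If the substitution $p\mapsto\Phi(p,F(p))$ is invertible, then $W'$ is solvable. In particular, $\sim$ preserves solvability.

Rules (a) and (b) are immediate. For (c), apply the inverse substitution to the identity $W'(\Phi(p,F),\Psi(p,F))=C$.

We now show that the potential of $D_b$ has a small solution.

### Between events

Let $t_1<t_2$ be consecutive times among $a$, $b$ and the event times. Choose a gauge in which $g$ is trivial along the tracks of all the points $c',c''$. The labels are then constant on the interval, and only the areas vary.

Let $W_{t_1}$ and $W_{t_2}$ be the potentials formed with the limiting areas at the two ends. Put
$$\delta_c=\int_{t_1}^{t_2}|h(c')-h(c'')|\,dt>0,$$
and let $T^{\boldsymbol\delta}$ multiply the entry indexed by $c$ by $T^{\delta_c}$. Integrating (1) gives, term by term,
$$W_{t_2}(p,T^{\boldsymbol\delta}q)=W_{t_1}(T^{\boldsymbol\delta}p,q).\tag{6}$$
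So if $F$ solves $W_{t_1}$, then $T^{\boldsymbol\delta}F(T^{\boldsymbol\delta}p)$ is a **small** solution of $W_{t_2}$.

Formula (6) also starts the induction. Since alternative 1 fails, every term of $W_a(p,0)$ containing a variable has exponent at least $E$. Hence $W_a(T^{\boldsymbol\delta}p,0)=C$, and $F=0$ is a solution at the end of the first interval.

### Across an event

It remains to show that a small solution just before an event gives some solution just after it.

Let $N$ be a small disk around an event at time $\tau$. Each component of $N\setminus D_\tau$ abuts exactly one component of $\partial N\setminus D_\tau$. Assign its area to the adjacent region outside $N$. The limiting areas on both sides of the event then have the form assumed in Section 4.

Choose a gauge that is trivial along the tracks of the crossings outside $N$, and on the pieces of $L$ lying over $N$ at times near $\tau$. At a critical point there is one exception: a path acquires a factor $-1$ when it crosses a ray from that point. We may take this ray to be either half of the $u$-axis in Lemma 1.

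**Extremum.** The only polygons with boundary on the figure eight are its two lobes. They contribute $x_cg(\gamma_1)$ and $x_cg(\gamma_2)$, where $\gamma_1,\gamma_2$ are the two arcs from $c''$ to $c'$. These arcs together encircle the critical point, so the terms cancel. Thus $W$ is unchanged, and (a) applies.

**Reidemeister III.** If the triangle is cyclically oriented, use Lemma 3. Otherwise the move is a braid move. By Lemma 2 and (3), the two potentials differ by $y\mapsto y\pm xz$, where each variable stays attached to the same pair of strands.

Since $F$ is small, the substitution in (c) is, up to small terms, either the identity or $y\mapsto y\pm xz$. It is therefore invertible, and (c) applies.

**Reidemeister II.** One of the two crossings has a positive variable $p$, and the other has a negative variable $q$. Let $W(p,q)$ and $W_0$ be the potentials with and without these crossings, suppressing the other variables.

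For antiparallel strands, Lemma 4 lets us replace $W$ by $W_0\pm pq$. For parallel strands, use Lemmas 2 and 5 and $M(0)^2=I$. In both cases we then have
$$W(p,0)\sim W_0\sim W(0,q).$$
By (a)–(c), the first relation handles creation of the two crossings, and the second handles their removal.

**Saddle.** For $n=0,1,2,3$, let $W_n$ be the potential with a two-strand braid of $n$ crossings in $N$, listing their variables from bottom to top. For even $n$, put a label $-1$ at the top of the right strand. With the appropriate choice of ray, $W_0$ and $W_1$ are the potentials on the two sides of the saddle.

Lemmas 2 and 5, together with (4), give
$$W_1(x)\sim W_3(x,x',0),\qquad W_3(1,-1,0)=W_2(0,1),\qquad W_2(0,y)\sim W_0.$$
We may declare the auxiliary variables positive or negative as we wish. If the saddle removes a positive crossing, (a)–(c) show that the following are solvable in turn:
$$W_1(p),\quad W_3(p,p',0),\quad W_3(1,-1,0)=W_2(0,1),\quad W_2(0,q),\quad W_0.$$
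If it creates a negative crossing, use instead
$$W_0,\quad W_2(0,p),\quad W_2(0,1)=W_3(1,-1,0),\quad W_3(q,q',0),\quad W_1(q).$$
By Lemma 1 these are the only cases. This completes the induction.

### Finding the little disk

We now have $W_b(p,F(p))=C$ with $F$ small. Let $m$ be the cyclic word of $A$ with its sign dropped, and compare the coefficients of $T^Em$.

The polygon $A$ has no negative corner, so it contributes $\pm1$ on the left. Some other aligned polygon $B$ must therefore contribute, either on the left or to $C$.

Suppose $B$ has a negative corner. Then it lies on $D_b$, and $\operatorname{area}B<E$ because $F$ is small. Its positive variables survive the substitution $q=F(p)$, so they occur in $m$ with at least the same multiplicities. This is alternative 2.

Otherwise the substitution leaves the term of $B$ unchanged, so $B$ has area $E$ and cyclic word $m$. It therefore has the same corners as $A$. Work in the original gauge, and map words to $\pi_1(\widehat L)$ by sending $x_c$ to the loop that follows the chosen path to $c'$ and returns along the chosen path from $c''$. This sends the cyclic word of a polygon to the free homotopy class of its boundary. Hence $\partial B$ and $\partial A$ are freely homotopic, which is alternative 3. ∎
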